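\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\C{{\mathbb C}}
\def\HH{{\mathcal H}}
\def\Re{{\rm Re\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}

\numberwithin{equation}{section}

\title[]{Lelong numbers and the triangle inequality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Berndtsson's theorem relating the Lelong
numbers of an $S^1$-invariant, negatively curved metric on a vector bundle to
the integrability of the dual metric.
\end{abstract}

\maketitle

\section{Introduction.}

For a subharmonic function $\phi$ of one variable, the Lelong number at a point
decides which powers of $e^{-\phi}$ are integrable near that point. In
\cite{B}, Berndtsson found a counterpart of this fact for $S^1$-invariant
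singular metrics on vector bundles over the disk, and applied it to the global
strong openness problem. In this note we show that his theorem follows from the
compactness of the unit sphere and the triangle inequality.

We first recall the setting of \cite{B}, in the coordinate $\zeta=-\log z$,
which ranges over the right half plane $\HH$. Let $V$ be a complex vector space
of dimension $n$. An invariant metric on $E=V\times\HH$ is a family of
hermitian norms $\|\cdot\|_t$ on $V$, where $t=\Re\zeta>0$. It has
{\it negative curvature} if $\|u(\zeta)\|^2_{\Re\zeta}$ is subharmonic for all
holomorphic sections $u$, or equivalently if the logarithms of all these
functions are subharmonic. It has {\it moderate growth} if there is a constant
$a$ such that $\|u\|_t^2\leq C(u)e^{at}$ for all $u\in V$. The dual norms on
$V^*$ are written
$$
\|v\|_{-t}=\sup_{u\neq 0}|v(u)|/\|u\|_t .
$$

Applied to a constant section $u\neq0$, the curvature condition says that
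$\log\|u\|_t^2$ is a convex function of $t$. (In particular, a metric of this
kind given only almost everywhere extends by continuity to all $t>0$.) If the
growth is moderate, the slope at infinity
$$
\alpha(u)=\lim_{t\to\infty}(1/t)\log\|u\|^2_t
$$
is therefore a real number. Up to sign, it is the Lelong number of the metric
in the direction $u$. We put $\alpha(0)=-\infty$. The sets
$$
V_\alpha=\{u\in V;\ \alpha(u)\leq\alpha\}
$$
form an increasing family of subspaces, and we let $F_\alpha\subseteq V^*$ be
the annihilator of $V_\alpha$. The {\it jumping numbers}
$\alpha_1\leq\dots\leq\alpha_n$ are the values of $\alpha(u)$ for $u\neq 0$,
repeated so that $\dim V_\alpha$ is the number of indices $k$ with
$\alpha_k\leq\alpha$. By convention $\alpha_0=-\infty$ and
$\alpha_{n+1}=+\infty$. With this notation, Theorem 1.1 of \cite{B} reads as
follows.

\begin{thm}[Berndtsson]
Suppose that the invariant metric $\|\cdot\|_t$ has negative curvature and
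moderate growth. Let $0\leq j\leq n$, and let $\alpha$ be a real number with
$\alpha_j\leq\alpha<\alpha_{j+1}$. For $v\in V^*$, each of the following
conditions implies the other two:

\medskip

a. $\quad v\in F_{\alpha_j}$,

\medskip

b. $\quad\displaystyle\int_0^\infty\|v\|^2_{-t}\,e^{t\alpha}\,dt<\infty$,

\medskip

c. $\quad\displaystyle\limsup_{t\to\infty}\,(1/t)\log\|v\|^2_{-t}\leq-\alpha_{j+1}$.
\end{thm}

The difficulty is to get from (a) to (c). The proof in \cite{B} diagonalizes
$\|\cdot\|_t$ with respect to $\|\cdot\|_0$, and uses a maximum principle for
hermitian metrics (see \cite{L}) to construct a flat metric with the same Lelong
numbers. This identifies the growth rates of the eigenvalues. The moving
eigenbasis is then compared with the eigenbasis of the flat metric, by an
elimination followed by an inductive estimate. He, Testorf and Wang give a
variant of the argument in an appendix to \cite{HTW}, again based on the flat
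metric, and Darvas and Xia adapt it to the growth of determinants in
\cite[Section 2.2]{DX}.

The proof below works in one fixed basis, and needs no maximum principle, flat
metric, eigenvalues or determinants. The idea is to remove the coordinates of a
vector one at a time, starting with the one of slowest growth. By compactness,
the term removed is never much longer than the vector it is removed from, so
each step increases the norm by at most a factor $2e^{\epsilon t}$. Multiple
jumping numbers require no separate treatment.

Several ingredients are borrowed. The monotonicity (2.1) and the easy lower
bound in (2.4) are used in the same way in \cite{B}, and the compactness step is
the usual proof of Dini's theorem. Bases adapted to a growth filtration are
Lyapunov's normal bases. That duality of growth exponents amounts to
subexponential decay of the angles in such a basis is a classical theme in the
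theory of Lyapunov--Perron regularity, see \cite[Chapter 1]{BP}. What we add is
the observation that convexity gives this control of the angles directly.

The next section contains the complete proof. The two short examples after it
are not needed for the proof; they show what goes wrong without convexity and
without compactness.

\section{The proof of Theorem 1.1}

The slopes of a convex function do not exceed its slope at infinity, so
$\|u\|_t^2e^{-t\alpha_n}$ decreases for every $u$. Hence
$\|v\|^2_{-t}e^{t\alpha_n}$ increases, and the integral in (b) always converges
at $t=0$. Replacing $t$ by $t+1$ thus affects none of the three conditions, and
we may assume that the norms are defined, and $\log\|u\|_t$ is convex, for
$t\geq0$. Then
\begin{equation}
(1/t)\log\|u\|_t\ \text{ increases to }\ \alpha(u)/2\ \text{ as } t\to\infty,
\quad\text{if } \|u\|_0=1 .
\end{equation}

Going through the spaces $V_\alpha$ in increasing order, choose a basis
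$e_1,\dots,e_n$ of $V$, orthonormal for $\|\cdot\|_0$, such that each $V_\alpha$
is spanned by the $e_k$ with $\alpha_k\leq\alpha$. By (2.1),
$\|e_k\|_t\leq e^{t\alpha_k/2}$. Let $W_k$ be the span of $e_k,\dots,e_n$. A
vector $w$ with $\alpha(w)<\alpha_k$ lies in the span of $e_1,\dots,e_{k-1}$, so
$\alpha(w)\geq\alpha_k$ for all nonzero $w\in W_k$.

\begin{lma}
For every $\epsilon>0$ there is a number $T>0$ such that, for all $t\geq T$, all
$u=\sum c_ie_i$ in $V$ and all $k$,
$$
|c_k|\,e^{t\alpha_k/2}\leq(2e^{\epsilon t})^n\|u\|_t .
$$
\end{lma}

\begin{proof}
Let $S_k$ be the unit sphere of $W_k$ for $\|\cdot\|_0$. The sets
$$
\{w\in S_k;\ (1/t)\log\|w\|_t>\alpha_k/2-\epsilon\},\qquad t>0,
$$
are open in $S_k$, and by (2.1) they increase with $t$ and cover $S_k$. By
compactness they equal $S_k$ for $t$ large. So there is a $T>0$ such that, for
$t\geq T$ and all $k$,
\begin{equation}
\|w\|_0\,e^{t\alpha_k/2}\leq e^{\epsilon t}\|w\|_t,\qquad w\in W_k .
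\end{equation}
For $w=u_k:=c_ke_k+\dots+c_ne_n$ we have $|c_k|\leq\|u_k\|_0$, and therefore
\begin{equation}
\|c_ke_k\|_t\leq|c_k|\,e^{t\alpha_k/2}\leq e^{\epsilon t}\|u_k\|_t .
\end{equation}
The triangle inequality now gives, for $k<n$,
$$
\|u_{k+1}\|_t\leq\|u_k\|_t+\|c_ke_k\|_t\leq 2e^{\epsilon t}\|u_k\|_t .
$$
Since $u_1=u$, we get $\|u_k\|_t\leq(2e^{\epsilon t})^{k-1}\|u\|_t$. Inserting
this in (2.3) proves the lemma.
\end{proof}

We can now read off Theorem 1.1. All three conditions hold if $v=0$. If
$v\neq0$, let $m$ be the first index with $v(e_m)\neq0$, and put
$C=\sum|v(e_k)|$. For any $\epsilon>0$ and all large $t$,
\begin{equation}
|v(e_m)|\,e^{-t\alpha_m/2}\leq\|v\|_{-t}\leq C(2e^{\epsilon t})^n e^{-t\alpha_m/2}.
\end{equation}
The first inequality comes from testing $v$ on $e_m$. The second is the lemma,
applied to each term of $v(u)=\sum_{k\geq m}c_kv(e_k)$. Hence
\begin{equation}
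\lim_{t\to\infty}(1/t)\log\|v\|^2_{-t}=-\alpha_m .
\end{equation}

Since $\alpha_j<\alpha_{j+1}$, the space $V_{\alpha_j}$ is spanned by
$e_1,\dots,e_j$, so (a) means that $m>j$. If $m>j$, then
$\alpha_m\geq\alpha_{j+1}>\alpha$, and (2.5) gives both (b) and (c). If
$m\leq j$, then $\alpha_m\leq\alpha<\alpha_{j+1}$. In this case (c) fails by
(2.5), and (b) fails because, by (2.4), the integrand stays above
$|v(e_m)|^2>0$ for large $t$. This proves the theorem. \qed

\medskip

The argument gives slightly more than was stated. By (2.5), the upper limit in
(c) is a limit. The curvature assumption was used only for constant sections.
Finally, the norms need not be hermitian. For general norms we take the $e_k$ to
be unit vectors adapted to the filtration. Then $|c_k|\leq A\|u_k\|_0$ for some
constant $A\geq1$, and from (2.3) on one replaces $e^{\epsilon t}$ by
$Ae^{\epsilon t}$. Theorem 1.1 therefore holds for every family of norms of
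moderate growth on $V$ such that $\log\|u\|_t$ is convex for each $u\neq0$.

\section{Example 1: Norms without convexity.}

It is not enough to assume that the limits $\alpha(u)$ exist. On $\C^2$, let
$$
\|(x,y)\|_t^2=|x|^2+e^{4t}|y-e^{-t}x|^2 .
$$
For $u=(x,y)\neq0$ the limit $\alpha(u)$ is $2$ if $y=0$, and $4$ otherwise.
Thus $\alpha_1=2$, $\alpha_2=4$, and the functional $v(x,y)=y$ lies in
$F_{\alpha_1}$. Writing $y=e^{-t}x+(y-e^{-t}x)$, we find
$$
\|v\|^2_{-t}=e^{-2t}+e^{-4t},
$$
so (b) and (c) fail for $j=1$ and $2\leq\alpha<4$. What is lost is the
uniformity in (2.2): the vector $(1,e^{-t})$ has norm $1$ at time $t$, although
the norm of each fixed nonzero vector grows at least like $e^t$.

\section{Example 2: A bundle of infinite rank.}

Section 3.1 of \cite{B} raises the question whether Theorem 1.1 extends to
infinite rank when the filtration has a Noetherian property; see also the
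introduction of \cite{NW}. For abstract Hilbert bundles it does not, even if
there is only one jumping number. For $u=(c_k)_{k\geq1}$ in $V=\ell^2$, let
$$
\|u\|^2_t=\sum_k|c_k|^2e^{\max(t-k,0)} .
$$
Then $\|u\|_0^2\leq\|u\|_t^2\leq e^t\|u\|^2_0$. Along a holomorphic section the
sum is continuous and each term is subharmonic, so the curvature is negative.
Every $u\neq0$ has $\alpha(u)=1$. Hence $\alpha_1=1$, and (a) holds with $j=0$
for every $v\in V^*$. However, for $v(u)=\sum c_k/k^2$ we have
$$
\|v\|^2_{-t}=\sum_k k^{-4}e^{-\max(t-k,0)}\geq(t+1)^{-4},
$$
as one sees from the term $k=\lceil t\rceil$. So (c) fails, and the integral in
(b) diverges for all $\alpha>0$. For $\alpha=0$ it equals $\sum k^{-4}(k+1)$,
which is finite, so the interval of convergence is not even open.

Again it is (2.2) that breaks down, this time because the unit sphere is not
compact. The example says nothing about the particular norms on Bergman spaces
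that motivate the question, but it shows that a proof for them must use more of
their structure.

\end{document}
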